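\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\title{Blocking sets in Miquelian inversive planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A blocking set of an inversive plane is a set of points that meets every circle. Bruen and Rothschild proved in 1985 that in a plane of order $q\geq 9$ such a set has at least $2q$ points. We show that in Miquelian planes this bound is not asymptotically sharp: a blocking set has at least $8q/3-O(1)$ points if $q$ is odd, and at least $(5/2-o(1))q$ points if $q$ is even. We also give explicit bounds that exceed $2q$ for every $q\geq 17$.
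\end{abstract}

\section{Introduction}
\label{sec:intro}

Blocking sets are much less well understood in circle geometries than in projective and affine planes. An \emph{inversive plane} (or M\"obius plane) of order $q$ is a $3$-$(q^2+1,q+1,1)$ design, whose blocks are called \emph{circles}. The classical example is the \emph{Miquelian} plane $\cM(q)$, formed by the points and the non-tangent plane sections of an elliptic quadric of $\PG(3,q)$. It is the only known example when $q$ is odd. Background can be found in \cite{Dem}. A \emph{blocking set} is a set of points meeting every circle, and $\tau(q)$ denotes the smallest size of a blocking set of $\cM(q)$.

Bruen and Rothschild \cite{BR} proved that a blocking set of any inversive plane of order $q\geq 9$ has at least $2q$ points; see also Glynn \cite{Glynn}. Kiss, Marcugini and Pambianco \cite{KMP} studied hypothetical blocking sets of size $2q+C$, with $C$ fixed and $q$ large. They showed that about two thirds of the circles would meet such a set in one point, and about one third in four points. Blunck, Havlicek and Zanella \cite{BHZ} extended the counting bound to chain geometries over local rings, and left open whether there are blocking sets close to their bounds. In the other direction, blocking sets of size $O(q\log q)$ exist by results of Sz\H{o}nyi \cite{Sz92}, Greferath and R\"ossing \cite{GR}, and Beke \cite{Beke}. As far as we know, $2q$ has remained the best lower bound on $\tau(q)$ for large $q$, and even $\tau(q)=2q+O(1)$ has not been excluded.

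We prove that $\cM(q)$ has no blocking sets of size $(2+o(1))q$. In Section~\ref{sec:lac} we identify the points with $\GF(q^2)\cup\{\infty\}$ and show that a small blocking set is, up to two roots, the set of roots of a lacunary polynomial. In Section~\ref{sec:main} we deduce that it supports a non-trivial linear relation. For $q\geq17$ this gives
\[
\tau(q)\geq \frac{5q-13}{2}\quad (q \mbox{ odd}),\qquad
\tau(q)\geq \frac{9q}{4}-6\quad (q \mbox{ even}),
\]
see Corollary~\ref{explicit}. In Section~\ref{sec:curves} we determine where the support of such a relation can lie, and obtain our main results, Theorems~\ref{odd} and~\ref{even}:
\[
\tau(q)\geq \frac{8q}{3}-O(1)\quad (q \mbox{ odd}),\qquad
\tau(q)\geq \left(\frac52-o(1)\right)q\quad (q \mbox{ even}).
\]
We do not decide whether $\tau(q)/q$ is bounded, and the proofs do not apply to non-Miquelian planes.

Several of the tools are classical. The degree argument for a product of linear forms goes back to Jamison \cite{Jam} and to Brouwer and Schrijver \cite{BS}. Lacunary polynomials were applied to directions and blocking sets by R\'edei \cite{Redei} and Blokhuis \cite{Blok}, and components of associated curves were used by Sz\H{o}nyi \cite{Sz97}. The additional step here is to expand the product of linear forms along the quadric, to first order for odd $q$ and to third order for even $q$.

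We now fix the notation. Let $K=\GF(q^2)$, let $\Omega$ be its algebraic closure, and write $\bar a=a^q$. For a polynomial $\varphi$, we obtain $\bar\varphi$ by raising each coefficient to the $q$-th power. The coefficient of $z^n$ in $U(z)$ is $U[n]$. The \emph{bidegree} of $\varphi(z,w)$ is the pair of its degrees in $z$ and in $w$, and bidegrees are compared coordinatewise. The partial derivatives of $\varphi$ are $\varphi_z$ and $\varphi_w$. For $b\in K$ and $\varphi\in\Omega[z,w]$ put
\[
\hat b=(b,\bar b),\qquad \varphi^*(z,w)=\bar\varphi(w,z),\qquad\mbox{so that}\quad
\varphi^*(\hat b)=\varphi(\hat b)^q .
\]
We say that $\varphi$ \emph{vanishes at $b$} if $\varphi(\hat b)=0$. A \emph{circle polynomial} is a polynomial
\[
\lambda zw+\bar\beta z+\beta w+\nu,\qquad \lambda,\nu\in\GF(q),\quad \beta\in K,\quad \beta\bar\beta\neq\lambda\nu .
\]
The point set of $\cM(q)$ is $K\cup\{\infty\}$. A circle consists of the elements of $K$ at which a circle polynomial vanishes, together with $\infty$ if $\lambda=0$. The automorphism group is transitive on the points.

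A \emph{$(k_1,k_2)$-relation} on a set $\cB\subseteq K$ is a function $\omega\colon\cB\to K$, not identically zero, such that
\[
\sum_{b\in\cB}\omega(b)\varphi(\hat b)=0
\]
for every $\varphi\in\Omega[z,w]$ of bidegree at most $(k_1,k_2)$. It is enough to check this for monomials. The following result of Ball and Vilar was conjectured by Grassl and R\"otteler. In \cite{BV} it is phrased in terms of the puncture code of a Reed--Solomon code.

\begin{theorem}[{\cite[Section 4]{BV}}]
\label{BV}
Let $q/2\leq k\leq q-1$, and let $\omega\colon K\to\GF(q)$ be a non-zero function with $\sum_{a\in K}\omega(a)a^i\bar a^j=0$ for all $0\leq i,j\leq k-1$. Then the support of $\omega$ has size at least $(q+1)(k-(q-1)/2)$ if $q$ is odd, and at least $q(k+1-q/2)$ if $q$ is even.
\end{theorem}

We only need the case $k=\lceil q/2\rceil+2$.

\begin{corollary}
\label{norel}
If $q\geq 17$ and $k\geq q/2+1$, then there is no $\GF(q)$-valued $(k,k)$-relation on a set of fewer than $3q$ points.
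\end{corollary}

\begin{theorem}[\cite{AP,LW}]
\label{Weil}
\mbox{}
\begin{enumerate}
\item An absolutely irreducible plane curve of degree $n$ over $\GF(q)$ has at most $q+1+(n-1)(n-2)\sqrt q$ rational points.
\item Let $q$ be odd and let $\chi$ be the quadratic character of $\GF(q)$. If $\Delta\in\GF(q)[x,y]$ has degree at most $4$ and is not a square in $\Omega[x,y]$, then $\sum_{x,y\in\GF(q)}\chi(\Delta(x,y))=O(q^{3/2})$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\section{Blocking sets and lacunary polynomials}
\label{sec:lac}

From now on $q\geq 17$, and $\cB\subseteq K$ is a blocking set of $\cM(q)$ with
\[
|\cB|=2q+d,\qquad 0\leq d\leq q-7 .
\]
Such a set exists whenever $\tau(q)\leq 2q+d$, because we may add points to a blocking set and then move a point outside it to $\infty$. Put
\[
e=q-d-4,\qquad f(z)=\prod_{b\in\cB}(z-b),\qquad
f_T(z)=\prod_{b\in\cB\setminus T}(z-b)\quad (T\subseteq\cB).
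\]
For $U,V\in K[z]$ let
\[
\la U,V\ra=\sum_{a\in K}U(a)\ov{V(a)},\qquad
\pi(U)=\bigl(U[q-1],\,U[q-2],\,U[2q-1],\,U[2q-2]\bigr).
\]

\begin{lemma}
\label{sums}
Let $0\leq i,j\leq 3q-4$. Then $\sum_{a\in K}a^i\bar a^j=-1$ if $(i,j)$ is one of
\[
(q-1,q-1),\quad (q-2,2q-1),\quad (2q-1,q-2),\quad (2q-2,2q-2),
\]
and the sum is $0$ otherwise. Hence, if $U$ and $V$ have degree at most $3q-4$, $\pi(U)=(x_1,\dots,x_4)$ and $\pi(V)=(y_1,\dots,y_4)$, then
\begin{equation}
\label{form}
\la U,V\ra=-(x_1\bar y_1+x_2\bar y_3+x_3\bar y_2+x_4\bar y_4).
\end{equation}
\end{lemma}
\proof
The sum is $-1$ if $i+qj=n(q^2-1)$ for some $n\geq1$, and it is $0$ otherwise. In the first case put $m=qn-j$. Then $(i,j)=(qm-n,qn-m)$, so $m\geq1$. Since $\max\{i,j\}\geq(q-1)\max\{m,n\}$, we get $m,n\in\{1,2\}$.
\Qed

The next lemma expresses the blocking property in terms of $f$.

\begin{lemma}
\label{ident}
Let $0\leq m\leq 3$, and let $u,v\in K[z]$ have degree at most $e$. Then
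\[
\sum_{|T|=m}\la f_Tu,f_Tv\ra=\sum_{|T|=m-1}(f_Tu)[2q-1]\cdot\ov{(f_Tv)[2q-1]},
\]
where $T$ runs over subsets of $\cB$, and the right-hand side is $0$ for $m=0$.
\end{lemma}
\proof
For $\Phi\in K[z,w,s]$ define $\Phi_n(z,w)$ by
\[
\Phi(z,w,zw+h)=\sum_{n\geq0}\Phi_n(z,w)h^n,\qquad \Phi_{-1}=0.
\]
For $G\in K[z,w]$ let $\sigma(G)=\sum_{a\in K}G(\hat a)$, and let $\kappa(G)$ be the coefficient of $(zw)^{2q-1}$ in $G$. We claim that if $\Phi$ has total degree at most $3q-4$, then
\begin{equation}
\label{high}
\sigma(\Phi_{m+2q-2})=0,\qquad \sigma(\Phi_{m+q-1})=-\kappa(\Phi_{m-1}).
\end{equation}
We may take $\Phi=z^iw^js^l$, so that $\Phi_n=\binom ln z^{i+l-n}w^{j+l-n}$. For $n=m+2q-2$ both exponents are at most $q-2$, and Lemma~\ref{sums} gives the first equation. For $n=m+q-1$ they are at most $2q-3$. So both sides of the second equation vanish unless $i+l=j+l=2q-2+m$, in which case they are $-\binom{l}{q+m-1}$ and $-\binom{l}{m-1}$. In this case $i+j+l\leq 3q-4$ gives $0\leq l-q\leq q+m-2$. By $(1+X)^l=(1+X^q)(1+X)^{l-q}$, both binomial coefficients equal $\binom{l-q}{m-1}$ in $K$. This proves (\ref{high}).

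Suppose in addition that $\Phi(a,\bar a,a\bar a+h)=0$ for all $a\in K$ and all non-zero $h\in\GF(q)$. Multiplying by $h^{-m}$ and summing over $a$ and $h$, we get $\sigma(\Phi_m+\Phi_{m+q-1}+\Phi_{m+2q-2})=0$. Thus
\begin{equation}
\label{low}
\sigma(\Phi_m)=\kappa(\Phi_{m-1}).
\end{equation}

Now consider the R\'edei-type polynomial
\[
F(z,w,s)=\prod_{b\in\cB}(s-\bar bz-bw+b\bar b).
\]
We have $F(z,w,zw+h)=\prod_b\bigl((z-b)(w-\bar b)+h\bigr)$, and so
\[
F_n=\sum_{|T|=n}f_T(z)\bar f_T(w).
\]
Moreover $F(a,\bar a,a\bar a+h)=0$ for $a\in K$ and non-zero $h\in\GF(q)$, because $\cB$ meets the circle $(z-a)^{q+1}=-h$.

Put $E_n(G)=\sigma(F_nG)-\kappa(F_{n-1}G)$. We show by induction on $m$ that $E_m(G)=0$ whenever $G$ has bidegree at most $(e,e)$. Let $G=z^iw^j$, let $l=\min\{i,j\}$, and let $H=z^{i-l}w^{j-l}s^l$. Then $\deg H\leq e$, $H_0=G$, and every $H_n$ has bidegree at most $(e,e)$. As $\deg FH\leq 3q-4$, we can apply (\ref{low}) to $FH$. This gives $\sum_{n=0}^mE_{m-n}(H_n)=0$, hence $E_m(G)=0$. The lemma is the case $G=u(z)\bar v(w)$.
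\Qed

\begin{proposition}
\label{lac}
There is a non-zero $\eta\in K[z]$ of degree at most $2$ such that
\[
\eta f=g_0+z^qg_1+z^{2q}g_2,
\]
where $g_0,g_1\in K[z]$ have degree at most $d+3$, and $g_2\in K[z]$ is non-zero of degree at most $d+2$.
\end{proposition}
\proof
Let $x_n$ be the column vector with entries $f[n]$ and $f[q+n]$. After interchanging the two middle coordinates, the vectors $\pi(z^if)$, $0\leq i\leq e$, become the pairs $(x_n,x_{n-1})$, $d+3\leq n\leq q-1$. By Lemma~\ref{ident} with $m=0$, they span a totally isotropic subspace for the non-degenerate Hermitian form (\ref{form}) on $K^4$. This subspace lies in a totally isotropic subspace $W$ of dimension $2$. Write
\[
W=\{(x,x')\colon Ax+A'x'=0\},
\]
where $A$ and $A'$ are $2\times2$ matrices and $(A\,|\,A')$ has rank $2$. Let
\[
\eta(z)=\det(A+zA')=\eta_0+\eta_1z+\eta_2z^2 .
\]

Suppose that $\eta=0$. Then $A$, $A'$ and $A+A'$ are singular $2\times 2$ matrices, so $A$ and $A'$ have a common non-zero left null vector or a common non-zero right null vector. The rank of $(A\,|\,A')$ excludes the first possibility. If $y=(y_1,y_2)^T$ is a common right null vector, then $(y,0)$ and $(0,y)$ lie in $W$. Their isotropy means $y_1\bar y_1=y_2\bar y_2=0$, so $y=0$. Hence $\eta\neq0$.

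For $d+4\leq n\leq q-1$ we now have
\begin{align*}
0&=\mathrm{adj}(A)(Ax_n+A'x_{n-1})+\mathrm{adj}(A')(Ax_{n-1}+A'x_{n-2})\\
 &=\eta_0x_n+\eta_1x_{n-1}+\eta_2x_{n-2}.
\end{align*}
In other words $(\eta f)[n]=(\eta f)[q+n]=0$ for these $n$. Since $2q\leq\deg\eta f\leq 2q+d+2$, the assertion follows.
\Qed

For the rest of the paper we fix such an $\eta$, and put
\[
P=\eta f,\qquad g(z,w)=g_0(z)+wg_1(z)+w^2g_2(z).
\]
Thus $P(z)=g(z,z^q)$, and for $b\in\cB$ we have
\[
g(\hat b)=0,\qquad g_z(\hat b)=P'(b)=\eta(b)f'(b).
\]
The roots of $\eta$ have total multiplicity at most $4$ in $P$. All other roots of $P$ are simple and belong to $\cB$.

\section{Proof of the main lemma}
\label{sec:main}

We first compute the terms that occur in Lemma~\ref{ident}. Write $P_T=\eta f_T$, and $P_b=P/(z-b)$ for $b\in\cB$.

\begin{lemma}
\label{local}
If $T\subseteq\cB$ and $\deg u\leq e-2$, then
\begin{equation}
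\label{partial}
\pi(P_Tu)=\sum_{b\in T}\frac{u(b)}{\prod_{c\in T\setminus\{b\}}(b-c)}\,\pi(P_b).
\end{equation}
For $a,b\in\cB$ we have $P_b[2q-1]=g_2(b)$ and
\begin{equation}
\label{gram}
\la P_a,P_b\ra=-\gamma(a,b)\ov{\gamma(b,a)},\quad\mbox{where}\quad
\gamma(a,b)=g_1(a)+(\bar a+\bar b)g_2(a).
\end{equation}
\end{lemma}
\proof
Since $q-2-(e-2)=d+4$, Proposition~\ref{lac} gives $\pi(Pr)=0$ whenever $\deg r\leq e-2$. So (\ref{partial}) follows from the partial fraction decomposition of $u/\prod_{b\in T}(z-b)$.

From $P_b[n]=\sum_{i>n}P[i]\,b^{i-n-1}$ and $P[q-1]=P[2q-1]=0$ we get
\[
\pi(P_b)=\bigl(s_b,\ bs_b,\ g_2(b),\ bg_2(b)\bigr),\qquad s_b=g_1(b)+\bar bg_2(b).
\]
Substitution into (\ref{form}) gives $\la P_a,P_b\ra=-\bigl(s_a+\bar bg_2(a)\bigr)\bigl(\bar s_b+a\ov{g_2(b)}\bigr)$, which is (\ref{gram}).
\Qed

In the main lemma we use the notation
\[
\theta=\eta g_2,\qquad \cB'=\{b\in\cB\colon\theta(b)\neq0\}.
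\]
The set $\cB'$ is non-empty because $\deg\theta\leq d+4$, and $P'$ has no root in $\cB'$.

\begin{lemma}
\label{main}
\mbox{}
\begin{enumerate}
\item If $q$ is odd or $g_1\neq0$, then $\omega(b)=g_w(\hat b)^{q+1}$ is a $(q-d-6,\,q-d-6)$-relation on $\cB$.
\item Let $q$ be even and $g_1=0$. Let $\psi\in K[z,w]$ have bidegree at most $(t_1,t_2)$, where $t_1\leq q-2d-11$ and $t_2\leq q-d-10$. Suppose that $\psi$ vanishes at every point of $\cB'$, but $\psi_w$ does not. Then
\[
\omega(b)=\theta(b)^{q+1}P'(b)\,\psi_w(\hat b)
\]
is a $(q-2d-11-t_1,\ q-d-10-t_2)$-relation on $\cB$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of part 1.}
Let $u$ and $v$ have degree at most $e-2=q-d-6$, and apply Lemma~\ref{ident} with $m=1$ to $\eta u$ and $\eta v$. The right-hand side is zero, since $\pi(Pu)=0$. As $\gamma(b,b)=g_w(\hat b)$, Lemma~\ref{local} shows that the left-hand side is $-\sum_b\omega(b)u(b)\ov{v(b)}$. Finally, $g_w(z,z^q)=g_1+2z^qg_2$ is a non-zero polynomial of degree at most $q+d+2<|\cB|$. Hence $\omega$ is not identically zero.

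\medskip
\noindent{\bf Proof of part 2.}
Here the characteristic is $2$, and $a,b,c$ range over $\cB$. We start with two summation formulas. Let $R=g_2g_0'+g_2'g_0$, so that $\deg R\leq 2d+4$. From $P=g_0+z^{2q}g_2$ we get $g_2P'=g_2'P+R$, and therefore $\theta(b)=R(b)/f'(b)$. By Lagrange interpolation, $\sum_bU(b)/f'(b)=0$ when $\deg U\leq 2q+d-2$. Thus
\begin{equation}
\label{mom}
\sum_b\theta(b)r(b)=0\qquad\mbox{if }\deg r\leq 2q-d-6 .
\end{equation}
For such an $r$, applying (\ref{mom}) to $(r(z)+r(c))/(z+c)$ gives
\begin{equation}
\label{cauchy}
\sum_{b\neq c}\frac{\theta(b)r(b)}{b+c}=\mu_cr(c)+\theta(c)r'(c),\qquad
\mbox{where }\ \mu_c=\sum_{b\neq c}\frac{\theta(b)}{b+c}.
\end{equation}

Next, apply Lemma~\ref{ident} with $m=3$ to $\eta u$ and $\eta v$, where $u$ and $v$ have degree at most $e-2$. Put $H(z,w)=g_2(z)\bar g_2(w)u(z)\bar v(w)$. Equation (\ref{gram}) now reads
\[
\la P_a,P_b\ra=(a+b)^{q+1}g_2(a)\ov{g_2(b)},
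\]
which is zero for $a=b$. Expanding both sides of Lemma~\ref{ident} by (\ref{partial}), we obtain
\[
\sum_{a,b,c\ \mathrm{distinct}}\frac{H(a,\bar b)}{(a+c)(\bar b+\bar c)}
=\sum_{a\neq c}\frac{H(a,\bar a)}{(a+c)^{q+1}}+\sum_{a\neq b}\frac{H(a,\bar b)}{(a+b)^{q+1}},
\]
where the sums run over ordered triples and pairs. The first sum on the right supplies the terms with $a=b$ that are missing on the left. Hence
\begin{equation}
\label{third}
\sum_c\ \sum_{a\neq c}\ \sum_{b\neq c}\frac{H(a,\bar b)}{(a+c)(\bar b+\bar c)}
=\sum_{a\neq b}\frac{H(a,\bar b)}{(a+b)^{q+1}} .
\end{equation}
By linearity, (\ref{third}) holds for $H=g_2(z)\bar g_2(w)G(z,w)$ whenever $G$ has bidegree at most $(e-2,e-2)$. In particular it holds for
\[
H=g(z,w)\,\theta(z)u(z)\,\bar\theta(w)\bar v(w),\qquad
\deg u\leq q-2d-11,\quad \deg v\leq q-d-10 .
\]
We evaluate both sides for this choice of $H$.

Since $g(a,\bar a)=0$, we have $g(a,\bar b)=g_2(a)(a+b)^{2q}$. So the right-hand side of (\ref{third}) equals
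\[
\sum_b\ov{\theta(b)v(b)}\ \sum_a\theta(a)u(a)g_2(a)(a+b)^{q-1}.
\]
Each inner sum is zero by (\ref{mom}), as $u(z)g_2(z)(z+b)^{q-1}$ has degree at most $2q-d-10$.

On the left-hand side fix $c$, and write $g(a,\bar b)=g(a,\bar c)+g_2(a)(\bar b+\bar c)^2$. The contribution of the second summand is a multiple of the conjugate of $\sum_b\theta(b)v(b)(b+c)$, which is zero by (\ref{mom}). The first summand contributes
\[
\left(\sum_{a\neq c}\frac{\theta(a)u(a)g(a,\bar c)}{a+c}\right)
\ov{\left(\sum_{b\neq c}\frac{\theta(b)v(b)}{b+c}\right)} .
\]
By (\ref{cauchy}), the first factor is $\theta(c)u(c)P'(c)$, and the second is the conjugate of $\mu_cv(c)+\theta(c)v'(c)$. Using linearity again, we conclude that
\[
\sum_c\theta(c)P'(c)\Bigl(\bar\mu_c\,\varphi(\hat c)+\ov{\theta(c)}\,\varphi_w(\hat c)\Bigr)=0
\]
for every $\varphi$ of bidegree at most $(q-2d-11,\,q-d-10)$. Only the points of $\cB'$ contribute to this sum. Replacing $\varphi$ by $\psi\varphi$ gives the stated relation, and $\omega$ is not identically zero by the assumption on $\psi_w$.
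\Qed

The relation in part 1 takes its values in $\GF(q)$. Therefore Corollary~\ref{norel} yields the following.

\begin{corollary}
\label{half}
If $d\leq q/2-7$, then $q$ is even and $g_1=0$.
\end{corollary}

\begin{corollary}
\label{explicit}
Let $q\geq17$. Then $\tau(q)\geq(5q-13)/2$ if $q$ is odd, and $\tau(q)\geq 9q/4-6$ if $q$ is even.
\end{corollary}
\proof
For odd $q$, Corollary~\ref{half} excludes $d=(q-15)/2$. Let $q$ be even, and suppose that $d=q/4-7$. Then $g_1=0$. The polynomial $\psi=g^*$ has bidegree at most $(2,d+3)$, it vanishes on $\cB$, and $\psi_w(\hat b)=\ov{P'(b)}$. By part 2 of Lemma~\ref{main}, the function $\bigl(\theta(b)P'(b)\bigr)^{q+1}$ is a $(k,k)$-relation with $k=q-2d-13=q/2+1$. This contradicts Corollary~\ref{norel}.
\Qed

\section{Blocking sets and curves of low degree}
\label{sec:curves}

For smaller $k$, small sets can carry $(k,k)$-relations: any $2k+2$ points of a circle do. To go further we compare the support of a relation with the curve $g=0$. We need the following standard facts about complete intersections.

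\begin{lemma}
\label{ci}
Let $\varphi,\psi\in\Omega[z,w]$ be non-zero and coprime, of bidegrees $(\alpha,\beta)$ and $(\alpha',\beta')$. Then they have at most $\alpha\beta'+\alpha'\beta$ common zeros. For each common zero there is a polynomial of bidegree at most $(\alpha+\alpha',\beta+\beta')$ that is non-zero there and vanishes at all the other common zeros.
\end{lemma}
\proof
The two curves meet in a finite subscheme $Z$ of $\mathbb P^1\times\mathbb P^1$, whose length is $\alpha\beta'+\alpha'\beta$ by B\'ezout's theorem. Consider the Koszul sequence
\[
0\to\cO\to\cO(\alpha',\beta')\oplus\cO(\alpha,\beta)\to{\mathcal I}_Z(\alpha+\alpha',\beta+\beta')\to0 .
\]
The middle term has $H^1=0$, and $H^2(\cO)=0$. Hence the last term has $H^1=0$, so every function on $Z$ is the restriction of a form of bidegree $(\alpha+\alpha',\beta+\beta')$.
\Qed

Small sets carrying a relation of high degree are known to lie on curves of low degree; see Ellia and Peskine \cite{EP} and Couvreur \cite{Cou}. The first half of the next proof establishes the version of this principle that we need.

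\begin{lemma}
\label{circles}
For every $\ep>0$ there is a constant $M$ with the following property. Let $q\geq M$, and let $\cS$ be the support of a $(k_1,k_2)$-relation on $\cB$, where
\[
k_1,k_2\geq\ep q,\qquad k_1+k_2\geq d+M .
\]
Then $g$ is divisible by a circle polynomial, and all but at most $M$ points of $\cS$ lie on circles whose polynomials divide $g$.
\end{lemma}
\proof
We work over $\Omega$ and take $q$ large. The implied constants depend only on $\ep$. We repeatedly use the following consequence of the definition of a relation.
\begin{itemize}
\item[$(*)$] No polynomial of bidegree at most $(k_1,k_2)$ is non-zero at exactly one point of $\cS$.
\end{itemize}
Applied to products of factors $z-b$, this shows that $|\cS|>k_1\geq\ep q$.

\medskip
\noindent\emph{Step 1: $\cS$ lies on a curve of bounded degree.}
Let $m=\lfloor\ep q/2\rfloor$, and let $V$ be the space of polynomials of bidegree at most $(m,m)$ that vanish on $\cS$. It is non-zero, since $|\cS|<3q$. Let $D$ be the greatest common divisor of its elements, of bidegree $(\alpha,\beta)$. Then
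\[
(m+1)^2-3q\leq\dim V\leq(m+1-\alpha)(m+1-\beta).
\]
As $\alpha\beta\leq(\alpha+\beta)m/2$, we get $\alpha+\beta\leq 6q/(m+1)\leq 12/\ep$.

Since $\Omega$ is infinite, $V$ contains non-zero elements $D\varphi$ and $D\psi$ with $\varphi$ and $\psi$ coprime. Both $\varphi$ and $\psi$ vanish at each point of $\cS$ where $D$ does not. Suppose that there is such a point, and multiply the corresponding polynomial of Lemma~\ref{ci} by $D$. The product has bidegree at most $(2m,2m)$ and violates $(*)$. So $D$ vanishes on $\cS$.

\medskip
\noindent\emph{Step 2: the relevant components contain many points.}
Let $D_0$ be the product of the distinct irreducible factors of $D$. For such a factor $C$, let $\cS_C$ be the set of points of $\cS$ at which $C$ vanishes and $D_0/C$ does not. By Lemma~\ref{ci}, the sets $\cS_C$ cover all but $O(1)$ points of $\cS$. In particular they are not all empty. It remains to prove that if $\cS_C\neq\emptyset$, then $C$ divides $g$ and is proportional to a circle polynomial.

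Let $C$ be such a factor, of bidegree $(a,a')$, and put $l_i=k_i-\alpha-\beta$. Modulo multiples of $C$, the polynomials of bidegree at most $(l_1,l_2)$ form a space of dimension
\[
a'(l_1+1)+a(l_2+1)-aa' .
\]
If $|\cS_C|$ is smaller than this, then some $\psi$ of bidegree at most $(l_1,l_2)$ vanishes on $\cS_C$ and is coprime to $C$. Apply Lemma~\ref{ci} to $C$, $\psi$ and a point of $\cS_C$, and multiply the resulting polynomial by $D_0/C$. The product violates $(*)$. Therefore
\begin{equation}
\label{many}
|\cS_C|\geq a'k_1+ak_2-O(1)\geq\ep q-O(1).
\end{equation}

\medskip
\noindent\emph{Step 3: these components are circles dividing $g$.}
The irreducible polynomial $C^*$ also vanishes on $\cS_C$. By (\ref{many}) and Lemma~\ref{ci} it is proportional to $C$, so $a=a'\geq1$. Fix $\xi\in K\setminus\GF(q)$ and substitute $z=x+\xi y$, $w=x+\bar\xi y$. In the variables $x,y$ the operation $*$ raises the coefficients to the $q$-th power, and the points $\hat b$ become the points of $\AG(2,q)$. After scaling, we may thus assume that $C^*=C$. Then $C$ defines an absolutely irreducible plane curve of degree at most $2a$ over $\GF(q)$.

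If $C$ does not divide $g$, then $|\cS_C|\leq a(d+5)$ by Lemma~\ref{ci}, whereas (\ref{many}) gives $|\cS_C|\geq a(d+M)-O(1)$. This is impossible when $M$ is large enough. Hence $C$ divides $g$, and $a\leq2$.

If $a=2$, then $C(z,z^q)$ is a divisor of $\eta f$ of degree at least $2q$. So $C$ vanishes at $2q-2$ or more points of $\cB$, contrary to part 1 of Theorem~\ref{Weil}. Thus $a=1$. An irreducible polynomial of bidegree $(1,1)$ with $C^*=C$ is a circle polynomial.
\Qed

For odd $q$ we shall be left with sets that consist mainly of two circles. These are excluded by counting.

\begin{lemma}
\label{two}
Let $q$ be odd, and let $\cC_1$ and $\cC_2$ be distinct circles of $\cM(q)$. Every blocking set has at least $q-O(\sqrt q)$ points outside $\cC_1\cup\cC_2$.
\end{lemma}
\proof
Call a circle \emph{free} if it is disjoint from $\cC_1\cup\cC_2$. Take a point outside $\cC_1\cup\cC_2$ and move it to $\infty$. The circles through it become the lines of $\AG(2,q)$, while $\cC_1$ and $\cC_2$ become distinct non-degenerate conics with no rational point at infinity. The line $Y=xX+y$ misses $\cC_i$ if and only if $\chi(\Delta_i(x,y))=-1$, where the discriminant $\Delta_i$ is an equation of the dual conic. The quadratic polynomials $\Delta_1$ and $\Delta_2$ are absolutely irreducible and not proportional. By part 2 of Theorem~\ref{Weil}, the number of free circles through our point is
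\[
\frac14\sum_{x,y\in\GF(q)}\bigl(1-\chi(\Delta_1(x,y))\bigr)\bigl(1-\chi(\Delta_2(x,y))\bigr)+O(q)
=\frac{q^2}{4}+O(q^{3/2}).
\]
This holds for each of the $q^2-O(q)$ points outside $\cC_1\cup\cC_2$. Double counting shows that there are $q^3/4+O(q^{5/2})$ free circles, so at least $q-O(\sqrt q)$ points are needed to block them.
\Qed

We can now prove the main theorems, treating odd and even orders separately.

\begin{theorem}
\label{odd}
There is an absolute constant $c$ such that, for every odd $q$, each blocking set of $\cM(q)$ has at least $8q/3-c$ points.
\end{theorem}
\proof
Let $M$ be the constant of Lemma~\ref{circles} for $\ep=1/4$. It is enough to exclude $d=\lfloor(2q-M-12)/3\rfloor$ for large $q$. For this $d$, the relation in part 1 of Lemma~\ref{main} satisfies the conditions of Lemma~\ref{circles}. Its support is
\[
\cS=\{b\in\cB\colon g_w(\hat b)\neq0\}.
\]
So $g$ is divisible by a circle polynomial $C_1$. Since $g$ has degree $2$ in $w$, we can write
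\[
g=\rho(z)\,C_1C_2,\qquad C_2=p_0(z)+wp_1(z),
\]
where $p_0$ and $p_1$ are coprime and $p_1\neq0$. In particular $C_2$ is irreducible.

As $\deg p_0\leq d+3<q$, the divisor $C_2(z,z^q)$ of $P$ has degree at least $q$. Hence at least $q-4$ of its roots are simple roots of $P$ lying in $\cB$. At such a root $b$ we have $\rho(b)C_1(\hat b)\neq0$, because the root is simple. We also have $p_1(b)\neq0$, because $p_0$ and $p_1$ are coprime. Therefore
\[
g_w(\hat b)=\rho(b)C_1(\hat b)p_1(b)\neq0 .
\]
So $\cS$ has at least $q-4$ points off the circle defined by $C_1$. By Lemma~\ref{circles}, the polynomial of a second circle divides $g$, and it must be proportional to $C_2$.

The points of $\cB$ outside these two circles are roots of $\rho$. Their number is at most $d+3\leq 2q/3$, which contradicts Lemma~\ref{two} for large $q$.
\Qed

\begin{theorem}
\label{even}
For every $\ep>0$ and every sufficiently large even $q$, each blocking set of $\cM(q)$ has more than $(5/2-\ep)q$ points.
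\end{theorem}
\proof
We may assume that $\ep<1/4$, and we have to exclude $d=\lfloor(1/2-\ep)q\rfloor$. For large $q$, Corollary~\ref{half} gives $g_1=0$.

Among the non-zero polynomials of $K[z,w]$ that vanish on $\cB'$, choose $\psi$ of least total degree $t$. Counting coefficients gives $1\leq t\leq\sqrt{6q}$. By minimality $\psi$ is not a square, so $\psi_z$ and $\psi_w$ are not both zero. Replacing $\psi$ by $\psi^*$ if necessary, we may assume that $\psi_w\neq0$. By minimality again, $\psi_w$ does not vanish at every point of $\cB'$.

Part 2 of Lemma~\ref{main} now gives a $(k_1,k_2)$-relation with
\[
k_1=q-2d-11-t,\qquad k_2=q-d-10-t .
\]
For large $q$ both numbers are at least $\ep q$, and $k_1+k_2-d\geq 4\ep q-21-2t$ tends to infinity. By Lemma~\ref{circles}, a circle polynomial $C$ divides $g=g_0+w^2g_2$. In characteristic $2$, a root of $g$ as a polynomial in $w$ is a double root, so $C^2$ divides $g$ by Gauss's lemma. Hence $C(z,z^q)^2$ divides $P$. But $C(z,z^q)$ has degree at least $q$, while the multiple roots of $P$ have total multiplicity at most $4$. This contradiction completes the proof.
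\Qed

\end{document}
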